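\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\let\cal=\mathcal
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\epsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\Lip}{\operatorname{Lip}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal rates in the WIP for sequential systems]{Optimal rates in the weak invariance principle for slowly mixing sequential dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a sequential dynamical system that satisfies the Functional Correlation Bound with rate $n^{-\gamma}$, $\gamma>1$, and let $\Sigma_n^2$ be the variance of the $n$th partial sum. We prove that the weak invariance principle holds with rate $O(n^{1/(\gamma+1)}/\Sigma_n)$ in the Wasserstein-$r$ metric for every $1\le r<\gamma+1$. No assumption is made on the variance. Neither the rate nor the range of $r$ can be improved, even by a logarithmic factor and even for a single LSV map. The result follows from a Koml\'os--Major--Tusn\'ady type theorem for bounded, nonstationary, weakly dependent sequences. The coupling is built by observing the Haar coefficients of the partial sums through Gaussian noise.
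\end{abstract}

\maketitle

\section{Introduction}

For many chaotic maps, the rescaled Birkhoff sums of a regular observable converge in law, as a process, to Brownian motion. This is the \emph{weak invariance principle (WIP)}. The same question can be asked when the map changes with time. One then studies compositions $\cal T^n=T_n\circ\dots\circ T_1$ and centered sums $S_n=\sum_{i<n}\bar v_i\circ\cal T^i$, whose variance $\Sigma_n^2$ may grow slowly and irregularly. We are interested in the speed of convergence in the Wasserstein metric
\[
\cal W_r(X,Y)=\inf\Big\|\sup_{0\le t\le1}|X(t)-Y(t)|\Big\|_r ,
\]
where the infimum is over all couplings of the processes $X$ and $Y$.

The known rates for dynamical systems stop at $\Sigma_n^{-1/2}$, which is $n^{-1/4}$ when the variance grows linearly. For stationary sequences with mixing rate $n^{-\gamma}$, Dedecker, Merlev\`ede and Rio~\cite{DMR24} obtained the $\cal W_2$ rate $n^{\max\{1/(\gamma+1),1/4\}-1/2}$, up to logarithms. Sequential expanding maps were treated in~\cite{LW24} and random Young towers in~\cite{LSVW25}. Lepp\"anen's Functional Correlation Bound~\cite{L17} covers many slowly mixing systems. It was used to obtain rates in the WIP in~\cite{F25}, and optimal $\cal W_2$ rates in the central limit theorem in~\cite{HL26}.

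The closest work to ours is that of Fleming-V\'azquez and Wang~\cite{FW26}. Under the Functional Correlation Bound with rate $n^{-\gamma}$, they bound the $\cal W_r$ distance in the WIP, for $r<\gamma+1$, by
\begin{equation}\label{eq:FW}
Cn^\eps\big[(n\Sigma_n^{-(1+2\gamma)})^{\ell(\gamma,r)}+n^{1/(\gamma+1)}\Sigma_n^{-1}\big],
\end{equation}
with a further term when $\gamma<2$. The exponent $\ell(\gamma,r)$ is explicit and tends to zero as $r\uparrow\gamma+1$. As $\gamma\to\infty$ their rate approaches $\Sigma_n^{-1/2}$, and they point out that it is an open problem to do better, even in the stationary case.

Our main result, Theorem~\ref{thm:main}, has the same hypotheses and gives the bound
\[
Cn^{1/(\gamma+1)}\Sigma_n^{-1}.
\]
Thus only the last term of~\eqref{eq:FW} is needed, and the factor $n^\eps$ can be dropped. The bound is attained by LSV maps, and it fails for $r=\gamma+1$. For rapidly mixing systems it gives the rate $n^\eps\Sigma_n^{-1}$.

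The theorem is deduced from a strong approximation of the kind proved for independent variables by Koml\'os, Major and Tusn\'ady~\cite{KMT} and Sakhanenko~\cite{S85}. For dependent variables, almost sure errors below $n^{1/4}$ are known for functions of independent variables~\cite{BLW14} and for autonomous Young towers~\cite{K18,CDKM20,CDKM23}. Those proofs use a representation by independent innovations. We use only a decoupling inequality, so we also cover bounded $\beta$-mixing sequences.

As in~\cite{KMT}, we expand the partial sums in a Haar basis. We then reveal the coefficients gradually through Gaussian noise, and build the Brownian motion from the innovation process of this filtering problem. This device is a form of Eldan's stochastic localization~\cite{E13,EM22}, which was applied to the central limit theorem in~\cite{EMZ20}. The coupling error is an integral of conditional expectations, and we estimate these by Stein's method, in the spirit of~\cite{LNP15,B20}. A different use of Stein's method for strong approximation is due to Chatterjee~\cite{C12}. Two choices make the argument work. First, all Haar coefficients under observation carry noise of nearly the same size, whatever their scale. A local change of the sequence is then hard to detect, and one step of Stein's method suffices. Second, each fine coefficient is truncated at its own scale, which removes all logarithmic losses. Blocks are defined by their variance, as in~\cite{FW26}, but no small blocks are discarded.

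Section~\ref{sec:main} contains the hypotheses and the results, and Section~\ref{sec:ex} the examples. In Section~\ref{sec:mom} we prove a maximal tail inequality. The main proof is in Section~\ref{sec:proof}, and the lower bounds are in the Appendix.

\emph{Notation:} We write $a\lesssim b$ or $a=O(b)$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Constants depend only on the constants in the hypotheses and on the exponents that have been fixed. For a function $G$ of several variables, $\Lip(G;i)$ is its Lipschitz constant in the $i$th variable, uniformly in the others, and $[G]=\sum_i\Lip(G;i)$. Throughout, $\gamma>1$ and
\[
p=\gamma+1.
\]

\section{Setting and main result}\label{sec:main}

\subsection{The Functional Correlation Bound}
Let $\mu$ be a probability measure on a metric space $M$ and let $T_n:M\to M$ be measurable maps. Set $\cal T^n=T_n\circ\dots\circ T_1$ and $\cal T^0=\mathrm{Id}$. We use the following condition from~\cite{FW26}.

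\begin{de}
The sequence $\{\cal T^n\}$ satisfies the \emph{Functional Correlation Bound} with rate $n^{-\gamma}$ if there is a constant $C$ such that, for all $1\le j<k$, all $0\le n_1\le\dots\le n_k$ and all bounded $G:M^k\to\R$ with $[G]<\infty$,
\begin{multline*}
\bigg|\int G(\cal T^{n_1}x,\dots,\cal T^{n_k}x)\,\rmd\mu(x)\\
-\iint G(\cal T^{n_1}x,\dots,\cal T^{n_j}x,\cal T^{n_{j+1}}x',\dots,\cal T^{n_k}x')\,\rmd\mu(x)\,\rmd\mu(x')\bigg|\\
\le C(n_{j+1}-n_j)^{-\gamma}\big(|G|_\infty+[G]\big).
\end{multline*}
\end{de}

Only a consequence for real random variables will be needed. For a set $E$ of indices write $X_E=(X_i)_{i\in E}$.

\begin{de}
Centered random variables $X_0,X_1,\dots$ satisfy \emph{condition (D)} if there are constants $\Lambda\ge1$ and $C_0$ such that $|X_i|\le\Lambda$ and
\[
\big|\E\varphi(X_{E_1},X_{E_2})-\E\varphi(X_{E_1},\widehat X_{E_2})\big|\le C_0\,g^{-\gamma}[\varphi]
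\]
for all finite sets with $\min E_2-\max E_1\ge g>0$ and all Lipschitz functions $\varphi$ on $[-\Lambda,\Lambda]^{E_1\cup E_2}$. Here $\widehat X$ is an independent copy of $X$.
\end{de}

We may subtract $\varphi(0)$, and then $|\varphi|_\infty\le\Lambda[\varphi]$. Hence (D) holds for every uniformly bounded centered sequence with $\beta$-mixing coefficients $O(n^{-\gamma})$. For the same reason, the Functional Correlation Bound implies (D) for
\begin{equation}\label{eq:X}
X_i=v_i\circ\cal T^i-\int v_i\circ\cal T^i\,\rmd\mu,\qquad\text{provided that }\sup_i\big(|v_i|_\infty+\Lip(v_i)\big)<\infty .
\end{equation}
Suppose that $E_1<\dots<E_k$ are separated by gaps of length at least $g$. Let $\widehat X^1,\dots,\widehat X^k$ be independent copies of $X$. Splitting off one set at a time, we obtain from (D) that
\begin{equation}\label{eq:D}
\big|\E\varphi(X_{E_1},\dots,X_{E_k})-\E\varphi(\widehat X^1_{E_1},\dots,\widehat X^k_{E_k})\big|\le C_0\,kg^{-\gamma}[\varphi].
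\end{equation}

\subsection{The main result}
Write $S_n=\sum_{i<n}X_i$ and $\Sigma_n=\|S_n\|_2$. If $\Sigma_n>0$, define for $t\in[0,1]$
\[
N_n(t)=\max\{0\le j\le n:\Sigma_j^2\le t\Sigma_n^2\},\qquad W_n(t)=\Sigma_n^{-1}S_{N_n(t)} .
\]

\begin{thm}\label{thm:main}
Let $\{\cal T^n\}$ satisfy the Functional Correlation Bound with rate $n^{-\gamma}$, $\gamma>1$, and let $X_i$ be as in~\eqref{eq:X}. For every $1\le r<\gamma+1$ there is a constant $C$ such that, whenever $\Sigma_n>0$,
\[
\cal W_r(W_n,B)\le C\,n^{1/(\gamma+1)}\,\Sigma_n^{-1},
\]
where $B$ is a standard Brownian motion. In particular, the WIP holds if $\Sigma_n/n^{1/(\gamma+1)}\to\infty$.
\end{thm}

This is a consequence of the following strong approximation.

\begin{thm}\label{thm:kmt}
Assume (D) and let $1\le r<p$. For every $n\ge1$ there is a standard Brownian motion $B$, on an extension of the probability space, such that
\[
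\Big\|\max_{j\le n}\big|S_j-B(\Sigma_j^2)\big|\Big\|_r\le Cn^{1/p}.
\]
The constant $C$ depends only on $\gamma$, $r$, $\Lambda$ and $C_0$.
\end{thm}

\begin{cor}\label{cor:asip}
Assume (D) and let $\eps>0$. On an extension of the probability space there is a standard Brownian motion $B$ such that almost surely $S_n-B(\Sigma_n^2)=o\big(n^{1/p}(\log n)^{1/p+\eps}\big)$.
\end{cor}

\begin{rem}
(i) For the LSV map with parameter $1/p$, Proposition~\ref{prop:lower} shows that $\cal W_1(W_n,B)\gtrsim n^{1/p}/\Sigma_n$ and $\cal W_p(W_n,B)\gtrsim(n\log n)^{1/p}/\Sigma_n$. So the rate and the range of $r$ in Theorem~\ref{thm:main} are both optimal.

(ii) For autonomous Young towers, the rate in Corollary~\ref{cor:asip} is due to Cuny, Dedecker, Korepanov and Merlev\`ede~\cite{CDKM20,CDKM23}. The corollary extends it to all sequences satisfying (D).

(iii) We do not determine the exact order of $\cal W_r$ for $r\ge p$. For exponentially mixing systems we obtain the error $n^\eps$ in Theorem~\ref{thm:kmt}, and not $\log n$.
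\end{rem}

\section{Examples}\label{sec:ex}

The examples are those of~\cite[Section 3]{FW26}, where the hypotheses quoted below are discussed in detail.

\subsection{Sequential intermittent maps}
The LSV map~\cite{LSV99} with parameter $\alpha\in(0,1)$ is given by $x\mapsto x(1+2^\alpha x^\alpha)$ on $[0,\frac12)$ and $x\mapsto2x-1$ on $[\frac12,1]$. Let the $T_n$ be LSV maps with parameters at most $\alpha_*<\frac12$. Let $\mu$ be Lebesgue measure, or any probability measure with density in the cone $\cal C_*(\alpha_*)$ of~\cite[Section 3.1]{FW26}. By~\cite{L17}, the Functional Correlation Bound holds for every $\gamma<1/\alpha_*-1$. Hence, for $r<1/\alpha_*$ and $\eps>0$,
\[
\cal W_r(W_n,B)\lesssim n^{\alpha_*+\eps}\Sigma_n^{-1}.
\]
Moreover, the almost sure invariance principle holds with error $o(n^{\alpha_*+\eps})$.

\subsection{Random intermittent maps}
Let the parameters in $(0,\alpha_*]$ be chosen by a stationary ergodic process. Consider a uniformly Lipschitz, fiberwise centered observable that is not a coboundary. For almost every realization $\omega$, the equivariant density lies in $\cal C_*(\alpha_*)$ and the variance grows linearly; see~\cite[Section 3.2]{FW26}. We obtain the quenched rate $C_\omega n^{\alpha_*-1/2+\eps}$ for all $r<1/\alpha_*$. For example, if $\alpha_*=\frac14$ and $r=1$, the rate $n^{-5/54+\eps}$ of~\cite{FW26} becomes $n^{-1/4+\eps}$.

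\subsection{Sequential heterochaos baker maps}
For the sequences considered in~\cite{LT26}, the Functional Correlation Bound holds with a stretched exponential rate. Therefore $\cal W_r(W_n,B)\lesssim n^\eps\Sigma_n^{-1}$ for all $r<\infty$ and $\eps>0$.

\subsection{Further examples}
A mixing map modeled by a Young tower with $O(n^{-p})$ tails satisfies the Functional Correlation Bound with rate $n^{-\gamma}$~\cite{F22}. For a H\"older observable with positive limit variance, we obtain the rate $n^{1/p-1/2}$ for all $r<p$. This is $n^{-1/2+\eps}$ for Anosov diffeomorphisms and the Sinai billiard map. For Bunimovich flowers, where $p=3$~\cite{BK25}, it is $n^{-1/6}$.

\section{Moment estimates}\label{sec:mom}

From now on we assume (D). For a finite interval $I$ of indices, put
\[
S(I)=\sum_{i\in I}X_i,\qquad\Sigma(I)=\|S(I)\|_2,\qquad S^*(I)=\max_{J\subset I}|S(J)|,
\]
where $J$ ranges over subintervals. The quantity $S^*$ is monotone in $I$, subadditive under concatenation, and $1$-Lipschitz in each $X_i$.

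We begin with covariance bounds, as in~\cite[Section 4]{FW26}. Condition (D) gives $|\E[X_iX_j]|\lesssim|i-j|^{-\gamma}$. It follows that $\Sigma(I)^2\lesssim|I|$ and $|\Sigma_{j+1}^2-\Sigma_j^2|\lesssim1$. In particular,
\begin{equation}\label{eq:clock}
\Sigma^2_{N_n(t)}=t\Sigma_n^2+O(1).
\end{equation}
Since $2-\gamma<2/p$, we can fix $\eta_0\in(0,1)$ such that $\sum_{d\le N}d^{1-\gamma}\lesssim N^{2(1-\eta_0)/p}$. If $I,J$ are disjoint subintervals of an interval of length $N$, then at most $d$ pairs in $I\times J$ are at distance $d$. Hence
\begin{equation}\label{eq:cov}
|\E[S(I)S(J)]|\lesssim N^{2(1-\eta_0)/p}.
\end{equation}

The aim of this section is the following tail bound, in which there is no logarithmic loss.

\begin{prop}\label{prop:FN}
For every $\eta>0$ there is a constant $C$ such that $\P(S^*(I)>y)\le C|I|y^{-p}$ for all intervals $I$ and all $y\ge1$ with $\Sigma(I)\le y^{1-\eta}$.
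\end{prop}

Short intervals are treated first, by a bisection argument with overlapping halves.

\begin{lem}\label{lem:short}
If $|I|\le y^{5/4}$, then $\P(S^*(I)>y)\lesssim|I|y^{-p}$.
\end{lem}

\begin{proof}
We may assume that $y$ is large. Let $J\subset I$ be an interval and let $z\ge y^{9/10}$. If $|J|\le z/\Lambda$, then $S^*(J)\le z$. Otherwise, cut $J$ into $O(|J|/z)$ pieces of length at most $z/(8\Lambda)$ and apply Chebyshev's inequality at the cut points. This gives
\begin{equation}\label{eq:apriori}
\P(S^*(J)>z)\lesssim|J|^2z^{-3}\le y^{-1/5}.
\end{equation}
Put $\Phi(z)=\max_{J\subset I}\P(S^*(J)>z)/|J|$ and $L=\log y$. We claim that
\begin{equation}\label{eq:boot}
\Phi(z)\le Cz^{-p}+y^{-1/6}\Phi(z/L^3)\qquad\text{for }y^{19/20}\le z\le y.
\end{equation}
Since $\Phi\le1$, the lemma follows by iterating~\eqref{eq:boot} $\lceil6p\rceil$ times, starting from $z=y$.

To prove the claim, set
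\[
\ell_j=\frac z{8\Lambda}\big(2^j+(3/2)^j\big),\qquad s_j=\frac{j+1}{j+2}\,z,\qquad e_j=s_{j+1}-s_j .
\]
Only $j\le2L$ will be needed, since $\ell_j\ge|I|$ for one such $j$. In this range $e_j/2\ge z/L^3\ge y^{9/10}$. Let $a_j$ be the supremum of $\P(S^*(J)>s_j)$ over all windows $J=I\cap[t,t+\ell_j)$, $t\in\R$. Then $a_0=0$.

Let $J$ be a window of length $\ell_{j+1}$, and let $J_1,J_2$ be its first and last subwindows of length $\ell_j$. If $S^*(J)>s_{j+1}$, then either $S^*(J_i)>s_j$ for some $i$, or $S^*(J\setminus J_i)>e_j$ for both $i$. The sets $J\setminus J_1$ and $J\setminus J_2$ are separated by a gap of length at least $2\ell_j-\ell_{j+1}\asymp(3/2)^jz$. Let $\psi:[0,\infty)\to[0,1]$ be Lipschitz, with $\psi=0$ on $[0,\frac12]$ and $\psi=1$ on $[1,\infty)$. Apply (D) to $\prod_i\psi(S^*(J\setminus J_i)/e_j)$. After decoupling, bound one factor by~\eqref{eq:apriori} and the other by means of $\Phi$. We get
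\[
a_{j+1}\le2a_j+Cy^{-1/5}\ell_j\Phi(z/L^3)+C\big((3/2)^jz\big)^{-\gamma}\ell_j/e_j .
\]
Now $\ell_j\asymp2^jz$ and $e_j\asymp z/(j+1)^2$. Dividing by $2^{j+1}z$ and summing gives
\[
a_j/\ell_j\lesssim Ly^{-1/5}\Phi(z/L^3)+z^{-p}.
\]
Every interval $J\subset I$ with $|J|>z/\Lambda$ lies in a window of length $\ell_j\asymp|J|$, and $s_j\le z$. This proves~\eqref{eq:boot}.
\end{proof}

We shall use the maximal form of the Fuk--Nagaev inequality~\cite{FN71}. For independent centered variables $\zeta_i$, $w>0$ and $Q\ge1$, it states that
\begin{equation}\label{eq:FNind}
\P\Big(\max_j\Big|\sum_{i\le j}\zeta_i\Big|>Qw\Big)\le\sum_i\P(|\zeta_i|>w)+2\bigg(\frac{e\sum_i\E\zeta_i^2}{Qw^2}\bigg)^Q .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:FN}]
We may assume that $\eta\le\eta_0$, that $y$ is large and that $|I|\le y^p$. Let $\eta'=\min\{\eta,1/(4p)\}$ and $R=\lceil y^{\eta'}\rceil$. We show by induction on $k$ that there are constants $C_k\ge1$ such that
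\[
\P(S^*(J)>C_ky)\le C_k|J|y^{-p}\qquad\text{for all intervals }J\subset I\text{ with }|J|\le\lfloor y^{5/4}\rfloor R^k .
\]
The case $k=0$ is Lemma~\ref{lem:short}. For the inductive step, let $y^{5/4}<|J|\le\lfloor y^{5/4}\rfloor R^{k+1}$, and cut $J$ into $R$ consecutive intervals $J_i$ whose lengths differ by at most one. Completing them to a partition of $I$ and using~\eqref{eq:cov}, we find
\[
\sum_i\Sigma(J_i)^2\le\Sigma(I)^2+CRy^{2-2\eta_0}\lesssim y^{2-\eta}.
\]
Let $S^{\rm odd}$ and $S^{\rm even}$ be the maximal absolute partial sums of the variables $S(J_i)$ over odd and over even $i$. Then
\[
S^*(J)\le2\Big(\max_iS^*(J_i)+S^{\rm odd}+S^{\rm even}\Big).
\]
The inductive hypothesis controls the first term. Put $w=C_ky$ and $Q=p/\eta$. By~\eqref{eq:D}, replacing the odd blocks by independent copies changes $\E\psi(S^{\rm odd}/(2Qw))$ by at most
\[
CR(|J|/R)^{-\gamma}|J|/y=C|J|y^{-p}\cdot R^p(y/|J|)^\gamma\lesssim|J|y^{-p}.
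\]
So~\eqref{eq:FNind} and the inductive hypothesis give $\P(S^{\rm odd}>2Qw)\lesssim|J|y^{-p}$. The same holds for $S^{\rm even}$, which completes the induction.

After $\lceil p/\eta'\rceil$ steps we reach $J=I$. Thus $\P(S^*(I)>Cy)\le C|I|y^{-p}$. Applying this with $y/C$ and $\eta/2$ in place of $y$ and $\eta$ proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Steps 1--5 below prove Theorem~\ref{thm:kmt}. We may assume that $n$ is large. We may also assume that $\Sigma_n^2\asymp n$. Indeed, appending $n$ independent random signs to $X_0,\dots,X_{n-1}$ preserves (D), and the theorem for the longer sequence implies it for the original one. Set
\[
b=n^{1/p},\qquad\delta_1=\tfrac18\min\{\eta_0,\gamma-1,1/p\}.
\]
Let $0<\delta\le\delta_1/4$ be a constant depending only on $\gamma$ and $r$, to be chosen in Step 5, and put
\[
P=p/\delta,\qquad q=2P(P+1),\qquad\theta=1-1/(2q).
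\]
Note that $n^{1/q}\le b^\delta$. We write $|\cdot|_q$ for the $\ell^q$ norm of a finite family of numbers.

\medskip
{\bf Step 1. Dyadic blocks and truncated Haar coefficients.}

Let $y_l=2^{-l/2}\Sigma_n$, and let $m$ be the least integer with $y_m\le b^{1-2\delta}$. Then $y_0>b\ge y_{m-1}$ and $2^m\le n$. For $0\le l\le m$, let $\cal D_l$ be the partition of $\{0,\dots,n-1\}$ into $2^l$ intervals with cut points $N_n(k2^{-l})$, $0<k<2^l$. By~\eqref{eq:clock} and~\eqref{eq:cov}, every $A\in\cal D_l$ satisfies
\begin{equation}\label{eq:blocks}
\Sigma(A)^2=y_l^2+O(b^{2-2\eta_0})\asymp y_l^2,\qquad|A|\gtrsim y_l^2 .
\end{equation}

To each interval of $\cal D_j$, $j<m$, we attach the function $h$ that equals $1$ on its left child in $\cal D_{j+1}$, $-1$ on its right child, and $0$ elsewhere. We call $j(h)=j$ its level. We add the constant function $1$, with level $0$. These Haar functions form an orthogonal basis of $\R^{\cal D_m}$, and $\sum_{K\in\cal D_m}h(K)^2=2^{m-j(h)}$.

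For $0<z\le\infty$ and a centered variable $V$, write
\[
\chi_z(v)=\max\{-z,\min\{v,z\}\},\qquad V^{(z)}=\chi_z(V)-\E\chi_z(V).
\]
Put $z_j=\infty$ if $y_j>b$, and $z_j=y_j$ otherwise. The truncated Haar coefficients are
\[
H_h=\sum_{K\in\cal D_m}h(K)\,S(K)^{(z_{j(h)})}.
\]
To measure the effect of truncation, define for $1\le i<m$ and $K\in\cal D_m$
\[
D_i(K)=S(K)^{(z_{i-1})}-S(K)^{(z_i)},\qquad\Pi_i=\bigg|\Big(\sum_{K\subset A}|D_i(K)|\Big)_{A\in\cal D_i}\bigg|_q .
\]

\begin{lem}\label{lem:haar}
Let $Z\in\R^{\cal D_m}$ and $Z_h=\sum_Kh(K)Z(K)$. Every partial sum of the sequence $(S(K)-Z(K))_{K\in\cal D_m}$ is bounded in absolute value by
\[
2\sum_{j<m}\max_{j(h)=j}|H_h-Z_h|+2\sum_{i}\Pi_i .
\]
\end{lem}

\begin{proof}
We have $\sum_Kh(K)S(K)=H_h+\sum_{i\le j(h)}\sum_Kh(K)D_i(K)$. Hence
\[
S(K)-Z(K)=\sum_h2^{j(h)-m}(H_h-Z_h)h(K)+\sum_i\big(D_i(K)-\overline D_i(K)\big),
\]
where $\overline D_i$ is obtained by averaging $D_i$ over each interval of $\cal D_i$. The partial sums of $2^{j(h)-m}h$ lie in $[0,1]$, and at any given point at most two of each level are nonzero. The sum of $D_i-\overline D_i$ over each interval of $\cal D_i$ is zero, so its partial sums are bounded by $2\Pi_i$.
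\end{proof}

{\bf Step 2. Construction of the Brownian motion.}

For $t\ge0$ put $\tau_h(t)=y_j^{-2}(2^{\theta(t-j)}-1)_+$, where $j=j(h)$. Take standard Brownian motions, independent of each other and of $X$, and let $G_h(t)$ be the value of the $h$th one at time $\tau_h(t)$. We observe the process $Y=(Y_h)$ given by
\[
Y_h(t)=\tau_h(t)H_h+G_h(t).
\]
Define $Q_h(t)=\E\big[H_h-y_{j(h)}^2G_h(t)\,\big|\,Y(t)\big]$.

\begin{lem}\label{lem:filter}
There are independent Gaussian variables $Z_h\sim N(0,y_{j(h)}^2)$ such that
\[
H_h-Z_h=\theta\log2\int_{j(h)}^\infty2^{-\theta(t-j(h))}Q_h(t)\,\rmd t .
\]
\end{lem}

\begin{proof}
Let $\cal F_t=\sigma(Y(s):s\le t)$. Brownian bridges are independent of their endpoints. So, for a function of $X$ and $G(t)$, conditioning on $\cal F_t$ is the same as conditioning on $Y(t)$. Put $\widehat H_h(t)=\E[H_h|\cal F_t]$. The innovation processes
\[
\widetilde Y_h(t)=Y_h(t)-\int_0^t\widehat H_h\,\rmd\tau_h
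\]
are continuous $\cal F_t$-martingales with brackets $\langle\widetilde Y_h,\widetilde Y_{h'}\rangle=\delta_{hh'}\tau_h$. By L\'evy's theorem they are independent Brownian motions run with the clocks $\tau_h$.

Fix $h$, drop it from the notation, and set $c=y_{j(h)}^2$ and $\Gamma=c/(1+c\tau)$. The variables $Z=\int_0^\infty\Gamma\,\rmd\widetilde Y$ are independent centered Gaussians, with variance $\int_0^\infty\Gamma^2\,\rmd\tau=c$. We have $\rmd(\Gamma Y)=\Gamma\,\rmd Y-\Gamma^2Y\,\rmd\tau$, and $\Gamma Y\to H$ almost surely as $t\to\infty$. Therefore
\[
H-Z=\int_0^\infty\Gamma(\widehat H-\Gamma Y)\,\rmd\tau .
\]
Finally, $\widehat H-\Gamma Y=\E[H-\Gamma\tau H-\Gamma G\,|\,\cal F_t]=Q/(1+c\tau)$. It remains to substitute the formula for $\tau$.
\end{proof}

The vector with Haar coefficients $Z_h$ has independent $N(0,y_m^2)$ entries. Adding independent randomness, we obtain a standard Brownian motion $B$ whose increments along the grid $ky_m^2$, $0\le k\le2^m$, are these entries. This is our coupling.

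Next we localize the error. Put $l=l(t)=\min\{\lfloor t\rfloor,m-1\}$. Only functions $h$ of level at most $l$ have $\tau_h(t)>0$. For $A\in\cal D_{l+1}$ define
\[
\xi_A=\sum_{j(h)\le l}h(A)G_h(t),\qquad\Theta_A(t)=\E\Big[\sum_{K\subset A}S(K)^{(z_l)}-y_{l+1}^2\xi_A\,\Big|\,Y(t)\Big],
\]
where $K$ ranges over $\cal D_m$. The Gaussian variable $\xi_A$ is independent of $X$. Since $\theta<1$,
\begin{equation}\label{eq:xi}
\E\xi_A^2=\sum_{j(h)\le l}h(A)^2\tau_h(t)\le2\sum_{j\le l}2^{\theta(t-j)}y_j^{-2}\lesssim2^{\theta(t-l)}y_l^{-2}.
\end{equation}
Let $j=j(h)\le l$. By orthogonality, $\sum_Ah(A)y_{l+1}^2\xi_A=y_j^2G_h(t)$. Hence
\[
Q_h(t)=\sum_Ah(A)\Theta_A(t)+\sum_{j<i\le l}\E\Big[\sum_Kh(K)D_i(K)\,\Big|\,Y(t)\Big],
\]
and H\"older's inequality gives
\[
|Q_h(t)|\lesssim2^{(1-1/q)(l-j)}|\Theta(t)|_q+\sum_{j<i\le l}2^{(1-1/q)(i-j)}\E[\Pi_i|Y(t)].
\]
We insert this in Lemma~\ref{lem:filter}. Since $\theta>1-1/q$, the sums over $j$ in Lemma~\ref{lem:haar} are geometric. Moreover, if an index lies in the $k$th interval of $\cal D_m$, then the variance of the corresponding partial sum is $ky_m^2+O(y_m^2)$. The oscillation of $B$ over all such time windows has $L^r$ norm $O(y_m\sqrt{\log n})=O(b)$. We conclude that
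\begin{equation}\label{eq:reduce}
\Big\|\max_{j\le n}|S_j-B(\Sigma_j^2)|\Big\|_r\lesssim b+\|\Delta\|_r,
\end{equation}
where
\begin{multline*}
\Delta=\max_{K\in\cal D_m}S^*(K)+\int_0^\infty2^{-\theta(t-l(t))}|\Theta(t)|_q\,\rmd t\\
+\sum_i\Big(\Pi_i+\int_i^\infty2^{-\theta(t-i)}\E[\Pi_i|Y(t)]\,\rmd t\Big).
\end{multline*}

{\bf Step 3. Estimates for block sums at a given height.}

We shall bound the tail of $\Delta$ at each height $x\ge b$ separately. The coupling does not depend on $x$, but the blocks used to analyze it do. Fix $x\ge b$ and put $\lambda=(x/b)^p=x^p/n\ge1$. For a finite family $F=(F_A)$ of random variables, let $\|F\|_s=(\sum_A\E|F_A|^s)^{1/s}$ and
\[
\|F\|_*=\inf\big\{\|F'\|_q+\lambda\|F''\|_1:F=F'+F''\big\}.
\]
A single variable is regarded as a family with one member. This is a norm, it is monotone in $|F|$, and conditional expectations contract it. Also $\big\||F|_q\big\|_*\le\|F\|_*$. Finally, if $F^\circ\ge0$ is a function of $X$, then
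\begin{equation}\label{eq:dom}
\E\big[|F_A|^q\,\big|\,X\big]\le(F_A^\circ)^q\ \text{ for all }A\quad\Longrightarrow\quad\|F\|_*\le\|F^\circ\|_* .
\end{equation}
To see this, multiply an $X$-measurable decomposition of $F_A^\circ$ by $F_A/F_A^\circ$.

We distinguish two cases.
\begin{itemize}
\item[(I)] If $x\le b^{1+\delta_1}$, let $m'=m$.
\item[(II)] If $x>b^{1+\delta_1}$, let $m'\le m$ be the least integer $l\ge0$ with $y_l\le x^{1-2\delta}$. In this case $y_l>b$ for all $l<m'$.
\end{itemize}
Put $\sigma=y_{m'}$. Then $\sigma\le x^{1-2\delta}$, and $\sigma\gtrsim x^{1-2\delta_1}$ if $m'\ge1$. The intervals $K_1,K_2,\dots$ of $\cal D_{m'}$, numbered from left to right, are called \emph{blocks}. Write $V_k=S(K_k)$. We write $k\in A$ if $K_k\subset A$, and $i\sim k$ if $|i-k|\le1$. In both cases,
\begin{equation}\label{eq:Hblocks}
H_h=\sum_kh(K_k)V_k^{(z_{j(h)})}\qquad\text{if }j(h)<m',
\end{equation}
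and for $l<m'$ the sum over $K\subset A$ in $\Theta_A$ equals $\sum_{k\in A}V_k^{(z_l)}$.

Two kinds of error will be negligible. Suppose that $m'\ge1$. Since $2^{m'}\lesssim n/\sigma^2$ and $n\le x^p$, the choice of $\delta_1$ gives
\begin{align}
\lambda2^{m'}n\sigma^{-2\gamma}&\lesssim(x/\sigma)^{2p}\lesssim x^{1/2}\le x^{1-\delta_1},\label{eq:neg1}\\
n^{1/q}\sigma^{-1}\big(b^{2-2\eta_0}+n\sigma^{2-2\gamma}\big)&\lesssim x^{\delta-1+2\delta_1}\big(x^{2-2\eta_0}+x^{2-(\gamma-1)/2}\big)\lesssim x^{1-\delta_1}.\label{eq:neg2}
\end{align}

For every $z>0$ we have
\begin{equation}\label{eq:tail}
\lambda\sum_k\P(S^*(K_k)>z)\lesssim\max\big\{(x/z)^p,(x/z)^P\big\}.
\end{equation}
For $z\ge x^{1-\delta}$ this follows from Proposition~\ref{prop:FN} with $\eta=\delta/2$. For smaller $z$ the left side is at most $\lambda n=x^p\le(x/z)^P$.

Given $0<u\le x$, put $\rho_k=\E[V_k^2;|V_k|>u]$. Integrating~\eqref{eq:tail}, and using $2<p<P\le q/2$, we obtain
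\begin{gather}
\Big(\sum_k\E\min\{S^*(K_k),u\}^q\Big)^{1/q}\lesssim u(x/u)^{P/q}\le\sqrt{ux},\label{eq:small}\\
\lambda\sum_k\rho_k\lesssim u^2(x/u)^P,\qquad\lambda\sum_k\E(S^*(K_k)-x)_+\lesssim x.\label{eq:large}
\end{gather}
For $A\in\cal D_l$, $l\le m'$, let $R_A$ be the sum of $\rho_k$ over the blocks that lie in $A$ or are adjacent to it. By~\eqref{eq:blocks}, $R_A\lesssim y_l^2$. So~\eqref{eq:large} gives
\begin{equation}\label{eq:R}
\sum_{A\in\cal D_l}R_A^s\lesssim y_l^{2s}(x/u)^P\qquad\text{for }1\le s\le q,\quad u\le\min\{x,2y_l\}.
\end{equation}

\begin{lem}\label{lem:ros}
Let $m'\ge1$ and $l\le m'$. Let $\zeta_k$ be a function of $(V_i)_{i\sim k}$ with Lipschitz constant $O(1)$, and put $F_A=\sum_{k\in A}(\zeta_k-\E\zeta_k)$ for $A\in\cal D_l$. Then
\[
\|F\|_*\lesssim\bigg(\sum_A\Big(\sum_{k\in A}\E\zeta_k^2\Big)^{q/2}+\sum_k\E|\zeta_k|^q\bigg)^{1/q}+x^{1-\delta_1}.
\]
\end{lem}

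\begin{proof}
It suffices to treat one residue class of $k$ modulo $4$. The variables $\zeta_k$ in this class depend on sets of indices separated by whole blocks, which have length $\gtrsim\sigma^2$. Let $\widehat F_A$ be the corresponding sum of independent copies. Let $A^+$ be the union of $A$ and the adjacent blocks. By~\eqref{eq:D} and the Kantorovich--Rubinstein theorem, $F_A$ and $\widehat F_A$ can be coupled so that $\E|F_A-\widehat F_A|\lesssim2^{m'}\sigma^{-2\gamma}|A^+|$. Conditioning on $X$ and using $\sum_A|A^+|\le3n$, we get
\[
\|F\|_*\le\|\widehat F\|_q+C\lambda2^{m'}n\sigma^{-2\gamma}.
\]
Now apply Rosenthal's inequality~\cite{R70} to each $\widehat F_A$, and use~\eqref{eq:neg1}.
\end{proof}

We record one special case. Let $u\le w\le x$ and $u\le2y_l$, and let $\zeta_k$ be either $\chi_w(V_k)-\chi_u(V_k)$ or its absolute value. Then $\E\zeta_k^2\le\rho_k$ and $|\zeta_k|\le\min\{|V_k|,w\}$. By~\eqref{eq:small} and~\eqref{eq:R}, the lemma gives
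\begin{equation}\label{eq:band}
\|F\|_*\lesssim y_l(x/u)^{P/q}+\sqrt{wx}+x^{1-\delta_1}.
\end{equation}

{\bf Step 4. Estimation of $\Theta$ by Stein's method.}

Fix $t<m'$ and omit it from the notation. Put $y=y_l$, where $l=\lfloor t\rfloor$. In this step $A$ ranges over $\cal D_{l+1}$, and $h$ over the Haar functions of level at most $l$. Write $\xi_k=\xi_A$ for $k\in A$, and $V_k^*=\sum_{i\sim k}|V_i|$. Define
\[
d_{k,h}=\sum_{i\sim k}h(K_i)\chi_{z_{j(h)}}(V_i),\qquad a_k^2=\sum_h\tau_hd_{k,h}^2,\qquad\cal E_k=\exp\Big(-\sum_hd_{k,h}G_h-\frac{a_k^2}2\Big).
\]
By~\eqref{eq:xi}, $a_k\lesssim V_k^*/y$. Given $X$, the variable $\cal E_k$ is the density that shifts the Gaussian vector $G$ by $-(\tau_hd_{k,h})_h$. It therefore removes from $Y$ the contribution of the blocks $i\sim k$. The standard total variation bound for Gaussian shifts gives
\begin{equation}\label{eq:tv}
\E\big[|1-\cal E_k|\,\big|\,X\big]\le\min\{2,a_k\}.
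\end{equation}

\begin{lem}\label{lem:far}
Let $\zeta_k$ be a centered $1$-Lipschitz function of $V_k$ with $|\zeta_k|\le2y$. Then $\lambda\sum_k\|\E[\zeta_k\cal E_k|Y]\|_1\lesssim x^{1-\delta_1}$.
\end{lem}

\begin{proof}
Let $f$ be measurable with $|f|\le1$, and put $\tilde f(v)=\E f\big((\tau_hv_h+G_h)_h\big)$. Then
\[
\E[\zeta_k\cal E_kf(Y)]=\E[\zeta_k\tilde f(H-d_k)].
\]
By~\eqref{eq:Hblocks}, the vector $H-d_k$ does not depend on the blocks $i\sim k$. We have $|\tilde f|\le1$, and the total variation bound gives $|\tilde f(v)-\tilde f(v')|^2\le\sum_h\tau_h(v_h-v_h')^2$. So, by~\eqref{eq:xi}, $\tilde f(H-d_k)$ has Lipschitz constant $O(1/y)$ in each variable $X_i$. Thus $\varphi=\zeta_k\tilde f(H-d_k)$ satisfies $[\varphi]\lesssim n$.

Apply~\eqref{eq:D} to three sets: the indices to the left of $K_{k-1}$, the block $K_k$, and the indices to the right of $K_{k+1}$. After decoupling, the expectation of $\varphi$ is zero because $\zeta_k$ is centered. Hence $|\E\varphi|\lesssim n\sigma^{-2\gamma}$. Take the supremum over $f$, sum over $k$ and use~\eqref{eq:neg1}.
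\end{proof}

Let $0<u\le\min\{x,y\}$, let $\rho_k$ and $R_A$ be defined with this $u$, and put
\[
U_k=V_k^{(u)},\qquad e_k=(|V_k|-u)_++\E(|V_k|-u)_+ .
\]
Then $|V_k^{(z)}-U_k|\le e_k$ for $u\le z\le\infty$. Note that $u\E e_k\le2\rho_k$ and $\|e_k\|_2\le2\sqrt{\rho_k}$. Splitting according to whether $|V_i|\le u$, we obtain for all $i,k$
\begin{equation}\label{eq:ek}
\E[e_k|V_i|]\lesssim\rho_k+\rho_i .
\end{equation}

\begin{lem}\label{lem:stein}
The family $\Theta'_A=\E[\sum_{k\in A}U_k-y_{l+1}^2\xi_A\,|\,Y]$ satisfies
\[
\|\Theta'\|_*\lesssim\sqrt{ux}+u(x/y)^P+\|(R_A/y)_A\|_*+x^{1-\delta_1}.
\]
\end{lem}

\begin{proof}
Put $L_k=\sum_{i\sim k}\chi_y(V_i)\xi_i$ and $\overline V_k=\sum_{i\sim k}\chi_y(V_i)$. With all sums taken over $k\in A$,
\begin{align*}
\sum U_k-y_{l+1}^2\xi_A={}&\sum U_k\cal E_k+\sum U_k(1-\cal E_k-L_k)+\sum U_k(L_k-\overline V_k\xi_A)\\
&+\xi_A\sum\big(U_k\overline V_k-\E[U_k\overline V_k]\big)+\xi_A\Big(\sum\E[U_k\overline V_k]-y_{l+1}^2\Big).
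\end{align*}
Call the five families on the right $F^1,\dots,F^5$. Lemma~\ref{lem:far} gives $\|\E[F^1|Y]\|_*\lesssim x^{1-\delta_1}$. We bound the other four without the conditional expectation.

By~\eqref{eq:small}, $(\sum_k\E|U_k|^q)^{1/q}\lesssim\sqrt{ux}$. Put $\omega_k=\min\{1,V_k^*/y\}^2$. By~\eqref{eq:blocks}, $\sum_{k\in A}\E\omega_k\lesssim1$. So H\"older's inequality gives
\begin{equation}\label{eq:holder}
\Big(\sum_{k\in A}\E\big[|U_k|^s\omega_k\big]\Big)^{q/s}\lesssim\sum_{k\in A}\E|U_k|^q\qquad\text{for }s=1,2.
\end{equation}

\emph{The family $F^2$.} Consider first the terms with $V_k^*>y$. Given $X$, each has $L^1$ norm $O(u)$, by~\eqref{eq:xi} and~\eqref{eq:tv}. By~\eqref{eq:tail}, their contribution to $\|F^2\|_*$ is
\[
O\Big(u\lambda\sum_k\P(|V_k|>y/3)\Big)=O\big(u+u(x/y)^P\big).
\]
If $V_k^*\le y$, then none of the truncations in $d_{k,h}$ and $L_k$ is active, since $z_j\ge y$ for $j\le l$. Hence $\cal E_k=\exp(-L_k-a_k^2/2)$. Given $X$, the variable $L_k$ is then a centered Gaussian with variance $a_k^2\lesssim\omega_k\le1$. By Taylor's formula, the conditional $L^q$ norm of $1-\cal E_k-L_k$ is $O(\omega_k)$. By Minkowski's inequality and~\eqref{eq:dom}, it remains to bound the family $\sum_{k\in A}|U_k|\omega_k$. The means are controlled by~\eqref{eq:holder} with $s=1$. The function $\zeta_k=|U_k|\omega_k$ has Lipschitz constant $O(1)$ because $u\le y$. So the centered sums are controlled by Lemma~\ref{lem:ros} and~\eqref{eq:holder} with $s=2$. The total is $O(\sqrt{ux}+x^{1-\delta_1})$.

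\emph{The family $F^3$.} Since $\xi_i=\xi_A$ for $i\in A$, only the first and last blocks of $A$ contribute. Given $X$, each contribution has $L^q$ norm $O(|U_k|)$. Thus $\|F^3\|_q\lesssim\sqrt{ux}$.

\emph{The family $F^4$.} The function $\zeta_k=U_k\overline V_k/y$ has Lipschitz constant $O(1)$, and $\zeta_k^2\le9U_k^2\omega_k$. By~\eqref{eq:xi}, \eqref{eq:dom}, Lemma~\ref{lem:ros} and~\eqref{eq:holder}, we get $\|F^4\|_*\lesssim\sqrt{ux}+x^{1-\delta_1}$.

\emph{The family $F^5$.} By~\eqref{eq:ek},
\[
\sum_{k\in A}\E[U_k\overline V_k]=\sum_{k\in A}\sum_{i\sim k}\E[V_kV_i]+O(R_A).
\]
We compare the double sum with $\Sigma(A)^2$. It contains at most two terms with $i\notin A$, and these are $O(b^{2-2\eta_0})$ by~\eqref{eq:cov}. It omits the pairs of nonadjacent blocks in $A$, which contribute $O(n\sum_{d\ge c\sigma^2}d^{-\gamma})=O(n\sigma^{2-2\gamma})$. By~\eqref{eq:blocks},
\[
\Big|\sum_{k\in A}\E[U_k\overline V_k]-y_{l+1}^2\Big|\lesssim R_A+b^{2-2\eta_0}+n\sigma^{2-2\gamma}.
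\]
Since $y\ge\sigma$, it follows from~\eqref{eq:xi}, \eqref{eq:dom} and~\eqref{eq:neg2} that $\|F^5\|_*\lesssim\|(R_A/y)_A\|_*+x^{1-\delta_1}$.
\end{proof}

\begin{prop}\label{prop:theta}
For $t<m'$ and $y=y_{\lfloor t\rfloor}$,
\[
\|\Theta(t)\|_*\lesssim x^{1-\delta_1}+\begin{cases}x(x/y)^{1/(2P)},&y>x,\\ x,&b<y\le x,\\ \sqrt{xy},&y\le b.\end{cases}
\]
\end{prop}

\begin{proof}
We have $\Theta_A=\Theta'_A+\E[\sum_{k\in A}(V_k^{(z_l)}-U_k)\,|\,Y]$, and we are free to choose $u$.

Suppose first that $y>x$, so that $z_l=\infty$. Take $u=x(x/y)^{1/P}$. By~\eqref{eq:large},
\begin{equation}\label{eq:rhoy}
\lambda y^{-1}\sum_k\rho_k\lesssim u^2/x\le u.
\end{equation}
So Lemma~\ref{lem:stein} gives $\|\Theta'\|_*\lesssim\sqrt{ux}+x^{1-\delta_1}$. Put $\zeta_k=V_k^{(y)}-U_k$ and write
\[
V_k-U_k=(V_k-V_k^{(y)})+\zeta_k(1-\cal E_k)+\zeta_k\cal E_k .
\]
The first term has $L^1$ norm at most $2\rho_k/y$. By~\eqref{eq:tv} and~\eqref{eq:ek}, the second has $L^1$ norm $O(\E[e_kV_k^*]/y)=O(\sum_{i\sim k}\rho_i/y)$. By~\eqref{eq:rhoy}, these two terms contribute $O(u)$ to $\|\Theta\|_*$. Lemma~\ref{lem:far} applies to the third. Since $\sqrt{ux}=x(x/y)^{1/(2P)}$, this settles the first case.

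Now suppose that $y\le x$. Take $u=y(y/x)^P$. Then
\[
u(x/y)^P=y,\qquad y(x/u)^{P/q}=\sqrt{xy}.
\]
By~\eqref{eq:R} with $s=q$, we have $\|(R_A/y)_A\|_q\lesssim\sqrt{xy}$. So Lemma~\ref{lem:stein} gives $\|\Theta'\|_*\lesssim\sqrt{xy}+x^{1-\delta_1}$. Let $w=\min\{z_l,x\}$. This equals $y$ if $y\le b$, and $x$ otherwise. By~\eqref{eq:band}, the terms $V_k^{(w)}-U_k$ contribute $O(\sqrt{wx}+x^{1-\delta_1})$. The remaining terms $V_k^{(z_l)}-V_k^{(w)}$ vanish if $y\le b$. Otherwise they contribute $O(x)$, by the second bound in~\eqref{eq:large}.
\end{proof}

{\bf Step 5. Summation over the scales.}

\begin{lem}\label{lem:Delta}
For every $x\ge b$ we have $\|\Delta\|_*\lesssim x(x/b)^{12\delta/\delta_1}$.
\end{lem}

\begin{proof}
Put $S^*_{\max}=\max_kS^*(K_k)$. This dominates the first term of $\Delta$. By~\eqref{eq:small} with $u=x$ and by~\eqref{eq:large}, $\|S^*_{\max}\|_*\lesssim x$.

For $t\ge m$ we have $l=m-1$ and $|S(K)^{(z_l)}|\lesssim y_m$. So~\eqref{eq:xi} gives
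\[
\|\Theta(t)\|_q\lesssim n^{1/q}y_m2^{\theta(t-l)/2}\le b\,2^{\theta(t-l)/2},
\]
and these times contribute $O(b)$. Therefore
\[
\|\Delta\|_*\lesssim x+\int_0^m\big\||\Theta(t)|_q\big\|_*\,\rmd t+\sum_i\|\Pi_i\|_* .
\]
Recall that $\Pi_i=0$ if $y_i>b$, and that $m\lesssim\log x$.

\emph{Case (I).} Here $m'=m$. By Proposition~\ref{prop:theta}, the integral is $O(x(1+\log(x/b)))$. Let $y_i\le b$, and put $w=\min\{z_{i-1},x\}$ and $\zeta_k=|\chi_w(V_k)-\chi_{y_i}(V_k)|$. Then
\[
|D_i(K_k)|\le|V_k^{(z_{i-1})}-V_k^{(w)}|+(\zeta_k-\E\zeta_k)+2\E\zeta_k .
\]
The first term vanishes unless $w=x$, and then it contributes $O(x)$ by~\eqref{eq:large}. For the second we use~\eqref{eq:band} with $u=y_i$. For the third we use $\sum_{k\in A}\E\zeta_k\le R_A/y_i$ and~\eqref{eq:R}. Thus
\[
\|\Pi_i\|_*\lesssim\sqrt{wx}+x^{1-\delta_1}.
\]
For all but one value of $i$ we have $w=y_{i-1}\le b$. Hence $\sum_i\|\Pi_i\|_*\lesssim x$, and so $\|\Delta\|_*\lesssim x(1+\log(x/b))$.

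\emph{Case (II).} Crude bounds suffice here. For $t<m'$, Proposition~\ref{prop:theta} gives $\|\Theta(t)\|_*\lesssim x$. If $y_l\le b$, then an interval of $\cal D_l$ contains $y_l^2/y_m^2\lesssim b^{4\delta}$ intervals of $\cal D_m$. It follows that $\Pi_i\lesssim n^{1/q}b^{4\delta}(S^*_{\max}+b)$. It also follows that, for $m'\le l<m$ and $A\in\cal D_{l+1}$,
\[
\Big|\sum_{K\subset A}S(K)^{(z_l)}\Big|\lesssim S^*_{\max}+b^{1+4\delta}.
\]
For these $l$ and $t<m$ we have $\|(y_{l+1}^2\xi_A)_A\|_q\lesssim n^{1/q}y_l\le n^{1/q}x$. Altogether,
\[
\|\Delta\|_*\lesssim mx^{1+5\delta}\lesssim x^{1+6\delta}.
\]
This proves the lemma, since $x/b\ge x^{\delta_1/2}$ in this case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kmt}]
Let $s\ge1$ and take $x=sb$, so that $\lambda=s^p$. By Lemma~\ref{lem:Delta}, $\Delta=\Delta'+\Delta''$ with
\[
\|\Delta'\|_q+s^p\|\Delta''\|_1\lesssim b\,s^{1+12\delta/\delta_1}.
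\]
Put $\eps=12\delta/\delta_1+\delta$. Since $p/q\le\delta$, Markov's inequality gives
\[
\P\big(\Delta>Cb\,s^{1+\eps}\big)\le2s^{-p}\qquad\text{for all }s\ge1.
\]
Choose $\delta$ so small that $r(1+\eps)<p$. Then $\|\Delta\|_r\lesssim b$, and the theorem follows from~\eqref{eq:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be given by Theorem~\ref{thm:kmt}. By~\eqref{eq:clock} and the bound $\Sigma_n^2\lesssim n$,
\[
\Big\|\sup_{0\le t\le1}\big|B(\Sigma^2_{N_n(t)})-B(t\Sigma_n^2)\big|\Big\|_r\lesssim\sqrt{\log(2n)}\lesssim n^{1/p}.
\]
Hence $W_n$ is within $O(n^{1/p}/\Sigma_n)$ in $\cal W_r$ of the standard Brownian motion $t\mapsto\Sigma_n^{-1}B(t\Sigma_n^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asip}]
Choose $a$ with $1/\gamma<a<2/p$. Split $[2^j,2^{j+1})$ into an initial gap $J_j$ of length $\lceil2^{aj}\rceil$ and the remaining interval $I_j$. By Theorem~\ref{thm:kmt}, $\|S^*(J_j)\|_2\lesssim2^{aj/2}$. So the gaps contribute $o(n^{1/p})$ almost surely, and we delete them.

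Let $\nu_j$ be the law of the remaining sequence after each $X_{I_k}$ with $k>j$ has been replaced by an independent copy. Measure the distance between two sequences by the supremum of the difference of their partial sums. A function of the coordinates $i<2^{j+1}$ that is $1$-Lipschitz for this distance has $[\varphi]\le2^{j+1}$. By (D) and the Kantorovich--Rubinstein theorem, $\nu_{j-1}$ and $\nu_j$ can be coupled with expected distance $O(2^{(1-a\gamma)j})$. This is summable. Gluing these couplings and passing to the limit, we couple the remaining sequence to one with independent pieces $X_{I_j}$, at an almost surely finite distance.

Apply Theorem~\ref{thm:kmt} independently to each piece, with $r$ close to $p$. By the Borel--Cantelli lemma, the error on $I_j$ is $o(2^{j/p}j^{1/p+\eps})$ almost surely. Concatenate the Brownian motions, running the $j$th for time $\Sigma(I_j)^2$, and continue independently if the total time is finite. By~\eqref{eq:cov}, all resulting discrepancies in the clock up to index $n$ are $O(n^{a'})$ for some $a'<2/p$. They change the Brownian motions by $o(n^{1/p})$ almost surely.
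\end{proof}

\appendix

\section{Sharpness of the rate}

Let $T$ be the LSV map with parameter $\alpha=1/p<\frac12$, and let $\mu$ be its absolutely continuous invariant probability measure. The Functional Correlation Bound holds with rate $n^{-\gamma}$ by~\cite{Y99,F22}. Let $v$ be Lipschitz with $\int v\,\rmd\mu=0$, and put $X_i=v\circ T^i$. The obstruction below is the familiar one, namely a long stay near the neutral fixed point; compare~\cite{CDKM20}.

\begin{prop}\label{prop:lower}
Suppose that $v(0)\ne0$ and $\lim_n\Sigma_n^2/n>0$, as is the case for generic $v$. Then, for large $n$,
\[
\cal W_1(W_n,B)\gtrsim n^{1/p}\Sigma_n^{-1},\qquad\cal W_p(W_n,B)\gtrsim(n\log n)^{1/p}\Sigma_n^{-1}.
\]
\end{prop}

\begin{proof}
Let $a=|v(0)|/2$, and let $\ell$ be an integer with $n^{1/p}\le\ell\le\sqrt n$. Fix a neighborhood of $0$ on which $|v-v(0)|\le a$. For small $c>0$, points of $[0,c\ell^{-1/\alpha}]$ stay in it for $\ell$ iterates. Since $\mu([0,s])\asymp s^{1-\alpha}$ (see~\cite{LSV99,Y99}), we get $\mu(|S_\ell|\ge a\ell)\gtrsim\ell^{-\gamma}$.

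Choose $\asymp n/\ell$ intervals $I_i\subset[n/2,n)$ of length $\ell$, separated by gaps of length $\ell$. Let $\psi$ be the cutoff from the proof of Lemma~\ref{lem:short}, and put $F=\sum_i\psi(|S(I_i)|/(a\ell))$. Then $\E F\gtrsim n\ell^{-p}$. By (D), the covariance of the $i$th and $j$th terms is $O((\ell|i-j|)^{-\gamma})$. Hence $\operatorname{Var}F\lesssim\E F+n\ell^{-p}\lesssim\E F$, and so
\[
\mu(F>0)\ge(\E F)^2/\E F^2\gtrsim\min\{1,\E F\}\gtrsim n\ell^{-p}.
\]

The differences $\Sigma_{j+1}^2-\Sigma_j^2$ converge to a positive limit. Thus $\Sigma_nW_n(\Sigma_j^2/\Sigma_n^2)=S_j$ for $n/2\le j\le n$. On $\{F>0\}$, the process $\Sigma_nW_n$ therefore changes by at least $a\ell/2$ across one of at most $n$ fixed time intervals, each of length $O(\ell/\Sigma_n^2)$. The probability that $\Sigma_nB$ changes by more than $a\ell/4$ across one of them is at most $2ne^{-c\ell}$. So every coupling satisfies
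\[
\P\Big(\Sigma_n\sup_t|W_n(t)-B(t)|\ge a\ell/8\Big)\gtrsim n\ell^{-p}.
\]
Taking $\ell=\lceil n^{1/p}\rceil$ gives the first bound. Multiplying by $\ell^{p-1}$ and summing over $\ell$ gives the second.
\end{proof}

\begin{thebibliography}{CDKM23}

\bibitem[BK25]{BK25} P. B\'alint and \'A. Kom\'alovics, Improved estimates of statistical properties in some non-uniformly hyperbolic dynamical systems, arXiv:2501.16102.

\bibitem[BLW14]{BLW14} I. Berkes, W. Liu and W. B. Wu, Koml\'os--Major--Tusn\'ady approximation under dependence, \emph{Ann. Probab.} 42 (2014).

\bibitem[Bon20]{B20} T. Bonis, Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem, \emph{Probab. Theory Related Fields} 178 (2020).

\bibitem[Cha12]{C12} S. Chatterjee, A new approach to strong embeddings, \emph{Probab. Theory Related Fields} 152 (2012).

\bibitem[CDKM20]{CDKM20} C. Cuny, J. Dedecker, A. Korepanov and F. Merlev\`ede, Rates in almost sure invariance principle for slowly mixing dynamical systems, \emph{Ergodic Theory Dynam. Systems} 40 (2020).

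\bibitem[CDKM23]{CDKM23} C. Cuny, J. Dedecker, A. Korepanov and F. Merlev\`ede, Rates in almost sure invariance principle for nonuniformly hyperbolic maps, arXiv:2307.12714.

\bibitem[DMR24]{DMR24} J. Dedecker, F. Merlev\`ede and E. Rio, Deviation inequalities for dependent sequences with applications to strong approximations, arXiv:2307.02255.

\bibitem[EM22]{EM22} A. El Alaoui and A. Montanari, An information-theoretic view of stochastic localization, \emph{IEEE Trans. Inform. Theory} 68 (2022).

\bibitem[Eld13]{E13} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, \emph{Geom. Funct. Anal.} 23 (2013).

\bibitem[EMZ20]{EMZ20} R. Eldan, D. Mikulincer and A. Zhai, The CLT in high dimensions: quantitative bounds via martingale embedding, \emph{Ann. Probab.} 48 (2020).

\bibitem[FV22]{F22} N. Fleming-V\'azquez, Functional correlation bounds and optimal iterated moment bounds for slowly-mixing nonuniformly hyperbolic maps, \emph{Comm. Math. Phys.} 391 (2022).

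\bibitem[FV25]{F25} N. Fleming-V\'azquez, Rates of convergence in the multivariate weak invariance principle for nonuniformly hyperbolic maps, arXiv:2503.16358.

\bibitem[FVW26]{FW26} N. Fleming-V\'azquez and Z. Wang, Rates in the weak invariance principle for slowly mixing sequential dynamical systems, arXiv:2611.12263.

\bibitem[FN71]{FN71} D. Kh. Fuk and S. V. Nagaev, Probability inequalities for sums of independent random variables, \emph{Theory Probab. Appl.} 16 (1971).

\bibitem[HL26]{HL26} Y. Hafouta and J. Lepp\"anen, Optimal CLT error bounds in the second order Wasserstein metric via Stein's method for weakly dependent sequences, arXiv:2610.30352.

\bibitem[KMT75]{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I, II, \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975) and 34 (1976).

\bibitem[Kor18]{K18} A. Korepanov, Rates in almost sure invariance principle for dynamical systems with some hyperbolicity, \emph{Comm. Math. Phys.} 363 (2018).

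\bibitem[LNP15]{LNP15} M. Ledoux, I. Nourdin and G. Peccati, Stein's method, logarithmic Sobolev and transport inequalities, \emph{Geom. Funct. Anal.} 25 (2015).

\bibitem[Lep17]{L17} J. Lepp\"anen, Functional correlation decay and multivariate normal approximation for non-uniformly expanding maps, \emph{Nonlinearity} 30 (2017).

\bibitem[LT26]{LT26} J. Lepp\"anen and H. Takahasi, Decay of correlations and normal approximation for nonstationary heterochaos baker maps, arXiv:2608.29135.

\bibitem[LSVW25]{LSVW25} Z. Liu, B. Saussol, S. Vaienti and Z. Wang, Quenched invariance principle with a rate for random dynamical systems, arXiv:2506.13167.

\bibitem[LW24]{LW24} Z. Liu and Z. Wang, Wasserstein convergence rates in the invariance principle for sequential dynamical systems, arXiv:2307.13913.

\bibitem[LSV99]{LSV99} C. Liverani, B. Saussol and S. Vaienti, A probabilistic approach to intermittency, \emph{Ergodic Theory Dynam. Systems} 19 (1999).

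\bibitem[Ros70]{R70} H. P. Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables, \emph{Israel J. Math.} 8 (1970).

\bibitem[Sak85]{S85} A. I. Sakhanenko, Estimates in an invariance principle, \emph{Trudy Inst. Mat. (Novosibirsk)} 5 (1985).

\bibitem[You99]{Y99} L.-S. Young, Recurrence times and rates of mixing, \emph{Israel J. Math.} 110 (1999).

\end{thebibliography}

\end{document}
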